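\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\ELL}{E_{\mathrm{LL}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
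\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[A short proof of the self-energy asymptotics]{A short proof of the sharp self-energy asymptotics\\ for the spinless Pauli--Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futakuchi recently showed that the ground state energy of the spinless Pauli--Fierz Hamiltonian with fine structure constant $\alpha$ and sharp ultraviolet cutoff $\Lambda$ is $(1+o(1))\,c_\alpha\alpha^{2/7}\Lambda^{12/7}$ with $c_\alpha=0.99338\ldots$, confirming the exponent predicted by Lieb and Loss. We give a short, self-contained proof. It covers the whole regime $\Lambda/\alpha\to\infty$, $\alpha^{5/2}\Lambda\to\infty$, and so removes the logarithmic restriction on $\alpha$ in the original theorem. The lower bound comes from expanding one square, formed from the covariant gradient and a bounded, divergence-free truncation of the electric field. An IMS localization in field space decouples the truncated field from the position of the electron, after which the sharp constant can be read off. No periodization, Born--Oppenheimer reduction or spectral estimate for magnetic Laplacians is needed. The upper bound uses an explicit Gaussian state and a Hilbert--Schmidt factorization.
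\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}
A non-relativistic electron without spin, of mass one and charge $e>0$, which interacts with photons of momentum at most $\Lambda$, is governed by the Pauli--Fierz Hamiltonian
\begin{equation}\label{eq:H}
  H=\tfrac12\bigl(p+eA_\Lambda(x)\bigr)^2+\Hf ,\qquad e^2=4\pi\alpha .
\end{equation}
The square is not normal ordered; full definitions are in Section~\ref{sec:model}. The bottom $E_0=E_0(\alpha,\Lambda)$ of the spectrum of $H$ is the self-energy of the electron. We write $\ELL\ge E_0$ for the infimum of the energy over normalized product states $\varphi\otimes\psi$ of electron and field.

Lieb and Loss \cite{LL00} found that, for large $\Lambda$, $E_0$ lies between multiples of $\alpha^{1/2}\Lambda^{3/2}$ and $\alpha^{2/7}\Lambda^{12/7}$, and they expected the second exponent to be the true one. Futakuchi \cite{Fut26} proved this and found the constant. That proof diagonalizes the vector potential, and therefore needs delicate lower bounds for the electron in a classical magnetic field. We show that the theorem has a short proof if one diagonalizes the electric field instead.

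\subsection{Main result}
We keep the notation of \cite{Fut26}. Let
\begin{equation}\label{eq:F1}
  F[1]:=\inf\bigl\{\tfrac12\norm{\nabla\phi}_2^2+\norm\phi_1:\ \phi\in H^1\cap L^1(\R^3),\ \norm\phi_2=1\bigr\},
\end{equation}
\[
  c_\alpha:=(6\pi^2)^{-4/7}(4\pi)^{2/7}F[1],\qquad
  \ell:=\Bigl(\frac\Lambda{\pi e^2}\Bigr)^{1/7},\qquad \Xi:=e^2\ell^2 .
\]
Despite its name, $c_\alpha$ is an absolute constant. Its value is $0.99338\ldots$ (Appendix~\ref{app:constant}).

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\alph*)]
\item (Upper bound.) For some function $\eps_+:[1,\infty)\to[0,\infty)$ that tends to zero at infinity,
\[
  E_0\le\ELL\le\bigl(1+\eps_+(\ell)\bigr)\,c_\alpha\alpha^{2/7}\Lambda^{12/7}\qquad\text{whenever }\ell\ge1 .
\]
\item (Lower bound.) Given $\eps\in(0,1)$, one can find $\ell_0$ and $\Xi_0$, depending only on $\eps$, such that
\[
  \ELL\ge E_0\ge(1-\eps)\,c_\alpha\alpha^{2/7}\Lambda^{12/7}\qquad\text{whenever }\ell\ge\ell_0\text{ and }\Xi\ge\Xi_0 .
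\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Fut26}, except that part (b) has there the further hypothesis $\log(2+e^2)\le\kappa_0(\eps)\,\ell^{1/3}$. Since $\ell^7=\Lambda/(4\pi^2\alpha)$ and $\Xi^{7/2}=e^5\Lambda/\pi$, the theorem has the following immediate consequence.

\begin{corollary}\label{cor:limit}
If $\Lambda/\alpha\to\infty$ and $\alpha^{5/2}\Lambda\to\infty$, then both $E_0$ and $\ELL$ are $(1+o(1))\,c_\alpha\alpha^{2/7}\Lambda^{12/7}$. This applies in particular to the limit $\Lambda\to\infty$ at fixed $\alpha$.
\end{corollary}

\subsection{Background}
The functional in \eqref{eq:F1} is due to Bach and Hach \cite{BH22}, who derived it in their study of $\ELL$; see \cite[Appendix~A]{Fut26} for a comparison of the constants. The asymptotics of $E_0$ are due to Futakuchi, and \cite{Fut26} contains the only earlier proof known to us.

In method, the closest earlier work is \cite[Section~2]{LL00}. Following an idea of Lieb and Yamazaki \cite{LY58} for the polaron, Lieb and Loss obtain their $\Lambda^{3/2}$ bound by commuting $p+eA_\Lambda(x)$ with the electric field at $x$, using that this field is divergence free. Our lower bound refines that argument. The comparison of $\Hf$ with the electric energy in a bounded region (Lemma~\ref{lem:electric}) and the bound on $\ELL$ by a trace norm (Lemma~\ref{lem:gauss}) also go back to \cite{LL00}. As in \cite{LT97,Fut26} we confine the electron to a box, and as in \cite{Fut26} the condition on $\Xi$ comes from the zero-point energy of that box.

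Localization in field variables, as a way to produce approximate ground states in which field observables are concentrated, was used for the polaron by Brooks and Seiringer \cite[Section~3]{BS24}. The use of a rapidly oscillating, divergence-free test field is in the spirit of Tartar's method in homogenization \cite{Tar09}. What we add is the truncated test field of Section~\ref{sec:commutator} and the decoupling of Section~\ref{sec:decoupling}, which together make the commutator bound sharp.

\subsection{Scope}
No result of \cite{Fut26}, \cite{BH22} or \cite{LL00} is assumed. We use the basic properties of field operators on Fock space, including the Weyl relations \cite{Ara18}, and textbook analysis \cite{LLAna}. The sharp Nash inequality serves only to evaluate $F[1]$. Our lower bound uses compactness and gives no rate. The theorem of \cite{Fut26} is also stated without rates, although that paper indicates how to extract them. We do not reprove the configuration-wise bounds of \cite{Fut26} that are applied to the effective mass in \cite{Fut26b}.

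\subsection{Organization}
Section~\ref{sec:strategy} explains the idea, and Section~\ref{sec:model} fixes the units. The upper bound is proved in Section~\ref{sec:upper}. The two ingredients of the lower bound are a commutator inequality (Section~\ref{sec:commutator}) and a decoupling statement (Section~\ref{sec:decoupling}); they are combined in Section~\ref{sec:proof}. Section~\ref{sec:remarks} discusses the hypotheses and compares the two proofs.

\section{Strategy of the proof}\label{sec:strategy}

The discussion in this section is heuristic and is not used later.

\subsection{The commutator computation}
In suitable units the cutoff is $N\asymp\ell$, and the claim is that the ground state energy tends to $F[1]$. Let $D$ be the covariant gradient and $\cE$ the electric field. Up to small errors, the energy is at least $\frac12\norm{D\Psi}^2+\frac12\int_Q\langle\abs{\cE(y)}^2\rangle\,dy$, where $Q$ is a large cube containing the electron. The units are such that $\sum_j[D_j,\cE_j(x)]=2$. For a vector field $b(x)$ and a function $t(x)$, the inequality $\norm{(D+b+t\,\cE(x))\Psi}^2\ge0$ reads
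\[
  \norm{D\Psi}^2\ge\bigl\langle\Div b-\abs b^2+2t-t^2\abs{\cE(x)}^2+(\nabla t-2tb)\cdot\cE(x)\bigr\rangle .
\]
The last term oscillates and should vanish in the limit. Suppose that the position $x$ has density $\phi^2$ and is independent of the field. Then $b=-\nabla\phi/\phi$ and $t=1/\phi$ give
\[
  \tfrac12\norm{D\Psi}^2\ge\tfrac12\norm{\nabla\phi}_2^2+\norm\phi_1-\tfrac12\int_Q\langle\abs{\cE(y)}^2\rangle\,dy .
\]
The field energy cancels the negative term, and what remains is at least $F[1]$.

\subsection{The obstacle}
The position need not be independent of the field. At worst all the field energy sits within a distance $1/N$ of the electron, and $\abs{\cE(x)}^2$ is of order $N^3$. Allowing for this forces $t\lesssim N^{-3/2}$, which is the $\Lambda^{3/2}$ bound of Lieb and Loss.

\subsection{The three steps}
First, we replace $\cE$ in the square by a bounded field $w$, the smoothed transverse part of $\eta^{-1}\sin(\eta\cE)$. For small $\eta$ this changes the commutator only slightly on average.

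The other two steps rest on one observation: moving the electron at $x$ changes $\cE$ by a multiple of a bump at $x$ of height $O(1)$ and width $1/N$. As the bump has integral $O(N^{-3})$, spatial averages of $\abs w^2$ almost commute with $D$. In the second step we therefore fix their values by an IMS localization, at negligible cost, and this makes them independent of $x$. As the bump has bounded height, expectations of bounded local functions of the field vary slowly with the position of the electron. In the third step this lets us replace $\abs{w(x)}^2$ by such an average.

\section{The model and its rescaling}\label{sec:model}

\subsection{The Hamiltonian}
Let $\cF$ be the bosonic Fock space over $L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. Choose real polarization vectors $\eps_1(k),\eps_2(k)$, depending only on the direction of $k$, with $\sum_r\eps_r\eps_r^{\mathsf T}=P(k):=1-kk^{\mathsf T}/\abs k^2$. In \eqref{eq:H}, $p=-\ii\nabla$, $\Hf=d\Gamma(\abs k)$ and
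\begin{equation}\label{eq:A}
  A_\Lambda(x)=\sum_{r}\int_{\abs k\le\Lambda}\frac{\eps_r(k)}{(2\pi)^{3/2}\sqrt{2\abs k}}\bigl(\ee^{\ii k\cdot x}a(k,r)+\ee^{-\ii k\cdot x}a^*(k,r)\bigr)\,dk .
\end{equation}
The operator $H$ on $L^2(\R^3;\cF)$ is defined by closing its quadratic form on
\[
  \mathcal D_0:=C_c^\infty(\R^3)\otimes_{\mathrm{alg}}D(\Hf^{1/2}).
\]
The standard bound $\norm{a^\#(f)\psi}\le\norm{\abs k^{-1/2}f}\,\norm{\Hf^{1/2}\psi}+\norm f\norm\psi$ shows that $x\mapsto A_\Lambda(x)\psi$ is continuous for $\psi\in D(\Hf^{1/2})$. It also shows that the form of $H$ is continuous in the form norm of $p^2+\Hf$, so the other customary cores give the same $E_0$ and $\ELL$.

Field operators are always understood as self-adjoint operators. For a vector of operators we write $\norm{A\psi}^2=\sum_j\norm{A_j\psi}^2$, and we abbreviate $\langle X\rangle_\Psi=\ip\Psi{X\Psi}$. The Fourier transform is $\hat f(k)=\int\ee^{-\ii k\cdot x}f(x)\,dx$.

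\subsection{Scaling to the size of the electron}
Put
\[
  R:=\Bigl(\frac{6\pi^2}{e\Lambda^3}\Bigr)^{2/7},\qquad N:=R\Lambda,\qquad g:=e\sqrt R,\qquad \omega(k):=R\abs k,\qquad \tau:=\frac{RN^4}{8\pi^2}.
\]
Direct substitution gives
\begin{equation}\label{eq:params}
  g=\frac{6\pi^2}{N^3},\qquad N=(36\pi^5)^{1/7}\ell,\qquad \tau=\frac{9\pi^2}{2e^2N^2}=\frac{\mathrm{const}}{\Xi},\qquad
  \frac{F[1]}{R^2}=c_\alpha\alpha^{2/7}\Lambda^{12/7}.
\end{equation}
Apply the unitary dilations $\varphi\mapsto R^{3/2}\varphi(R\,\cdot)$ to the electron and $f\mapsto R^{-3/2}f(\cdot/R)$ to each photon. They preserve $\mathcal D_0$ and the set of product states, and they turn $p$, $A_\Lambda(x)$, $\Hf$ into $R^{-1}p$, $R^{-1}A_N(x)$, $R^{-1}\Hf$. Hence $R^2H$ becomes the operator with the form
\begin{equation}\label{eq:q}
  \mathfrak q(\Psi)=\tfrac12\norm{D\Psi}^2+\langle d\Gamma(\omega)\rangle_\Psi,\qquad D_j:=\partial_j+\ii gA_j(x),
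\end{equation}
where $A:=R^{-1/2}A_N$. In other words, $A$ is \eqref{eq:A} with cutoff $N$ and with $\sqrt{2\omega(k)}$ in the denominator. From now on we work with $\mathfrak q$, and we have to compare $R^2E_0$ and $R^2\ELL$ with $F[1]$.

\section{A Gaussian trial state and the upper bound}\label{sec:upper}

Let $\Pi_1(k):=\mathbf 1_{\{\abs k\le1\}}P(k)$, and let $\Pi:=\Pi_1(p/N)$, an orthogonal projection in $L^2(\R^3;\C^3)$. We write $\mathfrak S_1$ and $\mathfrak S_2$ for the trace class and the Hilbert--Schmidt class.

\subsection{Two lemmas}
\begin{lemma}[Gaussian trial state]\label{lem:gauss}
If $\varphi\in C_c^\infty(\R^3)$ is real and $\norm\varphi_2=1$, then
\[
  R^2\ELL\le\tfrac12\norm{\nabla\varphi}_2^2+\tfrac g2\norm{\varphi\Pi}_{\mathfrak S_1}.
\]
\end{lemma}

\begin{proof}
The compact operator $\varphi\Pi\varphi$ commutes with complex conjugation, so it has an orthonormal basis of real eigenvectors $v_n$. Denote the eigenvalues by $\mu_n^2$, with $\mu_n\ge0$; then $\sum_n\mu_n=\norm{\varphi\Pi}_{\mathfrak S_1}$. The field operators $q_n:=\int\varphi\,v_n\cdot A\,dx$ commute. Writing $q_n=a(f_n)+a^*(f_n)$, we have
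\begin{equation}\label{eq:fn}
  2\ip{f_n}{\omega f_{n'}}=\ip{\varphi v_n}{\Pi\varphi v_{n'}}=\mu_n^2\delta_{nn'} .
\end{equation}
Thus $q_n=0$ if $\mu_n=0$, and we discard these indices. Since $\varphi$ is real, the cross term in $\norm{D(\varphi\otimes\psi)}^2$ vanishes. By Parseval's identity, for normalized $\psi$,
\begin{equation}\label{eq:product}
  \mathfrak q(\varphi\otimes\psi)=\tfrac12\norm{\nabla\varphi}_2^2+\langle d\Gamma(\omega)\rangle_\psi+\frac{g^2}2\sum_n\norm{q_n\psi}^2 .
\end{equation}

Let $\psi$ be the normalized multiple of $\exp\bigl(-\frac g2\sum_{n\le M}q_n^2/\mu_n\bigr)\Omega$. Then $a(k,r)\psi=-g\sum_{n\le M}\mu_n^{-1}f_n(k,r)\,q_n\psi$, so \eqref{eq:fn} gives
\[
  \langle d\Gamma(\omega)\rangle_\psi=\frac{g^2}2\sum_{n\le M}\norm{q_n\psi}^2 .
\]
In the vacuum, $(q_1,\dots,q_M)$ is a centred Gaussian vector. Its covariance $\Sigma$ is invertible, because the $f_n$ are linearly independent by \eqref{eq:fn}. In the state $\psi$ it is centred Gaussian with covariance $(\Sigma^{-1}+S)^{-1}\le S^{-1}$, where $S=\operatorname{diag}(2g/\mu_n)$. Hence $\norm{q_n\psi}^2\le\mu_n/(2g)$ for $n\le M$. For $n>M$, adjoin $q_n$ to the vector and a zero to $S$; now $(\Sigma^{-1}+S)^{-1}\le\Sigma$ gives $\norm{q_n\psi}\le\norm{q_n\Omega}$. So the last two terms of \eqref{eq:product} add up to at most
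\[
  \frac g2\sum_{n\le M}\mu_n+\frac{g^2}2\sum_{n>M}\norm{q_n\Omega}^2 .
\]
As $\sum_n\norm{q_n\Omega}^2=\norm{A(0)\Omega}^2<\infty$, the lemma follows on letting $M\to\infty$.
\end{proof}

\begin{lemma}[The trace norm]\label{lem:trace}
Let $\varphi=h^2$ with $h\in C_c^\infty(\R^3)$ real. Then $\varphi\Pi\in\mathfrak S_1$ for every $N$, and $\frac g2\norm{\varphi\Pi}_{\mathfrak S_1}\le\norm\varphi_1+o(1)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
With $T:=1+p^2/N^2$ we have
\[
  \varphi\Pi=(h\Pi)(\Pi h\Pi)+(hT^{-1})\bigl(T(1-\Pi)h\Pi\bigr).
\]
The first product has trace norm at most $\norm{h\Pi}_{\mathfrak S_2}^2=\frac{N^3}{3\pi^2}\norm h_2^2=\frac2g\norm\varphi_1$. In the second, $\norm{hT^{-1}}_{\mathfrak S_2}^2=\mathrm{const}\cdot N^3\norm h_2^2$, while $\norm{T(1-\Pi)h\Pi}_{\mathfrak S_2}^2$ equals
\[
  \frac{N^3}{(2\pi)^6}\iint\abs{\hat h(k')}^2\bigl(1+\abs{k+k'/N}^2\bigr)^2\,\tr\bigl[\bigl(1-\Pi_1(k+k'/N)\bigr)\Pi_1(k)\bigr]\,dk\,dk' .
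\]
The matrix trace lies in $[0,2]$, vanishes for $\abs k>1$, and tends to zero for $0<\abs k<1$. Since $\hat h$ is a Schwartz function, the integral is finite and tends to zero by dominated convergence. The second product therefore has trace norm $o(N^3)=o(1/g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
The infimum \eqref{eq:F1} is unchanged if we admit only squares of real functions in $C_c^\infty$. Indeed, by taking the modulus, cutting off and mollifying we may restrict it to $0\le\phi\in C_c^\infty$. For such $\phi$ let $h_s:=\sqrt{\phi+s^2}-s\in C_c^\infty$. Then $0\le h_s^2\le\phi$ and $\nabla(h_s^2)=(1-s/\sqrt{\phi+s^2})\nabla\phi$. Since $\nabla\phi=0$ where $\phi=0$, it follows that $h_s^2\to\phi$ in $H^1\cap L^1$ as $s\downarrow0$, and the same holds after normalization.

Now let $F_N$ be the infimum, over $\varphi$, of the right side in Lemma~\ref{lem:gauss}. It depends only on $N$, hence only on $\ell$. By Lemma~\ref{lem:trace} it is finite and $\limsup_{N\to\infty}F_N\le F[1]$. In view of \eqref{eq:params} we can take $\eps_+:=\max\{0,F_N/F[1]-1\}$. \qed

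\section{A commutator inequality with a truncated electric field}\label{sec:commutator}

\subsection{The electric field}
Fix a cube $Q=(-L/2,L/2)^3$ and a function $m\in C_c^\infty((0,1))$ with $0\le m\le1$. The number
\[
  \sigma:=3\int_0^1m(s)^2s^2\,ds\le1
\]
will eventually be taken close to one. Define a smoothed electric field and a matrix kernel by
\begin{align*}
  \cE(y)&:=\ii\sum_r\int m(\abs k/N)\,\frac{\sqrt{\omega(k)/2}}{(2\pi)^{3/2}}\,\eps_r(k)\bigl(\ee^{\ii k\cdot y}a(k,r)-\ee^{-\ii k\cdot y}a^*(k,r)\bigr)\,dk,\\
  \kappa(y)&:=(2\pi)^{-3}\int m(\abs k/N)\,P(k)\,\ee^{\ii k\cdot y}\,dk .
\end{align*}
The canonical commutation relations give
\begin{equation}\label{eq:ccr}
  [\cE_j(x),\cE_i(y)]=0,\qquad [\ii A_j(x),\cE_i(y)]=\kappa_{ji}(x-y).
\end{equation}
We have $\kappa(y)=N^3\kappa^{(1)}(Ny)$, where $\kappa^{(1)}$ is a real, even Schwartz function that depends only on $m$. From the Fourier transform of $\kappa$ and from $g=6\pi^2N^{-3}$ we read off
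\begin{gather}
  \sum_j\partial_j\kappa_{ji}=0,\qquad \int\kappa=0,\qquad \norm{\kappa*f}_2\le\norm f_2,\label{eq:kappa1}\\
  g\sum_{i,j}\int\kappa_{ji}^2=2\sigma,\qquad \norm{g\kappa}_\infty\le C,\qquad \norm{g\kappa}_1\le CN^{-3}.\label{eq:kappa2}
\end{gather}
Here and below, constants $C$ may depend on $L$, on $m$ and on the parameter $\eta$ introduced in Section~\ref{sec:test}. They never depend on $N$ or $R$.

\begin{lemma}[Electric energy in the cube]\label{lem:electric}
For $\psi\in D(\Hf^{1/2})$,
\[
  \frac12\int_Q\norm{\cE(y)\psi}^2dy\le\langle d\Gamma(\omega)\rangle_\psi+\tau L^3\norm\psi^2 .
\]
\end{lemma}

\begin{proof}
Let $\cE^+$ be the annihilation part of $\cE$. Since
\[
  \sum_j[\cE_j^+(y),\cE_j^+(y)^*]\le(2\pi)^{-3}\int_{\abs k\le N}\omega(k)\,dk=\tau,
\]
we have $\norm{\cE(y)\psi}^2\le4\norm{\cE^+(y)\psi}^2+2\tau\norm\psi^2$. By Plancherel's theorem, $\int_{\R^3}\norm{\cE^+(y)\psi}^2dy\le\frac12\langle d\Gamma(\omega)\rangle_\psi$.
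\end{proof}

\subsection{Functions of the field}
Let $\cY:=L^2(Q;\R^3)$, with an orthonormal basis $(e_n)$. The field operators $\cE(e_n):=\int_Qe_n\cdot\cE\,dy$ commute strongly, by \eqref{eq:ccr} and the Weyl relations. On the dense set $D(\Hf^{1/2})$ we have $\sum_n\norm{\cE(e_n)\psi}^2=\int_Q\norm{\cE(y)\psi}^2dy<\infty$. Their joint spectral measure is therefore carried by the square summable sequences, which we identify with $\cY$.

We may thus treat $\cE$ as a classical variable in $\cY$. Every Borel function $\Theta$ on $\cY$ defines an operator on $\cF$, denoted by the same letter, and pointwise inequalities between functions become operator inequalities. The function $\frac12\norm\cE_\cY^2$ gives the form on the left side of Lemma~\ref{lem:electric}.

Call $\Theta:\cY\to\R$ \emph{regular} if it is bounded and $C^1$ with bounded gradient. We write $\delta_{x,j}\Theta$ for its derivative in the direction
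\[
  d_{x,j}:=\bigl(g\kappa_{ji}(x-\cdot)\bigr)_{i=1,2,3}\in\cY .
\]
Call $\Psi\in C_c^1(Q;\cF)$ \emph{admissible} if, for each $j$, $\Psi(x)$ lies in the domain of $A_j(x)$ for all $x$ and $A_j(x)\Psi(x)$ is continuous in $x$. Elements of $\mathcal D_0$ supported in $Q$ are admissible. For admissible $\Psi$ put
\begin{equation}\label{eq:K}
  K(\Psi):=\tfrac12\norm{D\Psi}^2+\tfrac12\bigl\langle\norm\cE_\cY^2\bigr\rangle_\Psi\in[0,\infty],
\end{equation}
and let $K_0$ be the infimum of $K$ over normalized admissible states.

\begin{lemma}[Product rule]\label{lem:product}
If $\Theta$ is regular and $\Psi$ is admissible, then $\Theta\Psi$ is admissible, and
\begin{align}
  D_j(\Theta\Psi)(x)&=\Theta D_j\Psi(x)+(\delta_{x,j}\Theta)\Psi(x),\label{eq:leibniz}\\
  \partial_j\ip{\Psi(x)}{\Theta\Psi(x)}&=2\re\ip{D_j\Psi(x)}{\Theta\Psi(x)}+\ip{\Psi(x)}{(\delta_{x,j}\Theta)\Psi(x)}.\label{eq:derivative}
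\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:ccr} in Weyl form, conjugation with $\ee^{\ii sgA_j(x)}$ adds $s\ip{e_n}{d_{x,j}}_\cY$ to $\cE(e_n)$. Therefore
\[
  \ee^{\ii sgA_j(x)}\,\Theta\,\Psi(x)=\Theta(\,\cdot+s\,d_{x,j})\,\ee^{\ii sgA_j(x)}\Psi(x).
\]
The right side is differentiable at $s=0$, by dominated convergence. Hence $\Theta\Psi(x)$ is in the domain of $A_j(x)$, and $[\ii gA_j(x),\Theta]\Psi(x)=(\delta_{x,j}\Theta)\Psi(x)$. This vector is continuous in $x$ because $d_{x,j}$ is. So $\Theta\Psi$ is admissible and \eqref{eq:leibniz} holds. Since $A_j(x)$ is symmetric, $\partial_j\ip{\Psi}{\Theta\Psi}_\cF=\ip{D_j\Psi}{\Theta\Psi}_\cF+\ip\Psi{D_j(\Theta\Psi)}_\cF$, which gives \eqref{eq:derivative}.
\end{proof}

\subsection{The test field}\label{sec:test}
Fix $\eta>0$. For $y\in\R^3$ define the following functions of $\cE\in\cY$:
\begin{align*}
  w_j(y)&:=\frac1\eta\sum_i\int_Q\kappa_{ji}(y-z)\sin\bigl(\eta\cE_i(z)\bigr)\,dz,\qquad u(y):=\abs{w(y)}^2,\\
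  \gamma(y)&:=g\sum_{i,j}\int_Q\kappa_{ji}(y-z)^2\cos\bigl(\eta\cE_i(z)\bigr)\,dz .
\end{align*}
By \eqref{eq:kappa1} and the chain rule,
\begin{equation}\label{eq:div}
  \Div w=0,\qquad \sum_j\delta_{x,j}w_j(x)=\gamma(x).
\end{equation}
Let $\cU:=\{w_1,w_2,w_3,u,\gamma\}$.

\begin{lemma}[Bounds for the test field]\label{lem:test}
\begin{enumerate}[label=(\alph*)]
\item Let $U\in\cU$. Then $U(y)$ is regular for each $y$, and so is $\int_QfU\,dy$ for real $f\in C(\bar Q)$. For all $x$, $y$, $j$ and $\cE$,
\begin{equation}\label{eq:Ubounds}
  \abs{U(y)}+\abs{\delta_{x,j}U(y)}\le C,\qquad \int_Q\abs{\delta_{x,j}U(y')}\,dy'\le CN^{-3}.
\end{equation}
\item We have $0\le2\sigma-\gamma\le4$, and for each fixed $f\in L^1(Q)$,
\[
  \int_Qu\le\norm\cE_\cY^2,\qquad \int_Q(2\sigma-\gamma)\le\eta^2\norm\cE_\cY^2+o(1),\qquad \int_Qfw_j=o(1).
\]
The terms $o(1)$ tend to zero as $N\to\infty$, uniformly in $\cE$.
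\end{enumerate}
\end{lemma}

\begin{proof}
(a) The components of $w$, and $\gamma$, are finite sums of terms $\varrho*(\mathbf 1_Q\,\zeta(\cE_i))$, where $\varrho$ is a Schwartz function with $\norm\varrho_1\le C$ and $\abs\zeta+\abs{\zeta'}+\abs{\zeta''}\le C$. Such a term is bounded by $C$. The gradient of its value at $y$ has the single component $\varrho(y-\cdot)\zeta'(\cE_i)$. For fixed $N$ this is bounded and Lipschitz as a function of $\cE\in\cY$, uniformly in $y$, which proves the regularity claims. Applying $\delta_{x,j}$ to the term gives
\[
  \varrho*\bigl(\mathbf 1_Q\,\zeta'(\cE_i)\,g\kappa_{ji}(x-\cdot)\bigr),
\]
so \eqref{eq:Ubounds} follows from \eqref{eq:kappa2} and Young's inequality. All these properties pass to $u=\abs w^2$ because $w$ is bounded.

(b) The bound on $\int_Qu$ follows from \eqref{eq:kappa1} and $\abs{\sin s}\le\abs s$. By \eqref{eq:kappa2},
\[
  2\sigma-\gamma(y)=g\sum_{i,j}\int_{\R^3\setminus Q}\kappa_{ji}(y-z)^2dz+g\sum_{i,j}\int_Q\kappa_{ji}(y-z)^2\bigl(1-\cos(\eta\cE_i(z))\bigr)\,dz,
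\]
and this lies in $[0,4\sigma]$. The first sum does not depend on $\cE$, is at most $2$, and tends to zero for each $y\in Q$. The second has $y$-integral at most $\eta^2\norm\cE_\cY^2$, since $1-\cos s\le s^2/2$. Finally, extending $f$ by zero, $\abs{\int_Qfw_j}\le\eta^{-1}\sum_i\norm{\kappa_{ji}*f}_1$. This tends to zero because $\kappa=N^3\kappa^{(1)}(N\,\cdot)$ and $\int\kappa^{(1)}=0$.
\end{proof}

\begin{proposition}[Commutator inequality]\label{prop:commutator}
For admissible $\Psi$, $b\in C_c^\infty(Q;\R^3)$ and $t\in C_c^\infty(Q;\R)$,
\begin{equation}\label{eq:commutator}
  \norm{D\Psi}^2\ge\bigl\langle\Div b-\abs b^2+t\gamma-t^2u+(\nabla t-2tb)\cdot w\bigr\rangle_\Psi ,
\end{equation}
where all functions are evaluated at the position of the electron.
\end{proposition}

\begin{proof}
The operators $V(x):=b(x)+t(x)w(x)$ are bounded, and they are $C^1$ in $x$ for the operator norm. We differentiate $\ip{\Psi(x)}{V_j(x)\Psi(x)}$, using \eqref{eq:derivative} for the dependence through $\Psi(x)$. By \eqref{eq:div},
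\[
  \sum_j\partial_j\ip{\Psi}{V_j\Psi}_\cF=2\re\sum_j\ip{D_j\Psi}{V_j\Psi}_\cF+\ip\Psi{(\Div b+\nabla t\cdot w+t\gamma)\Psi}_\cF .
\]
The left side has integral zero. Hence
\[
  0\le\norm{(D+V)\Psi}^2=\norm{D\Psi}^2-\langle\Div b+\nabla t\cdot w+t\gamma\rangle_\Psi+\langle\abs{b+tw}^2\rangle_\Psi .\qedhere
\]
\end{proof}

\section{Decoupling of the electron from the field}\label{sec:decoupling}

\subsection{Localization in field space}
The next lemma is the IMS formula \cite[Section~3.1]{CFKS87}, with functions of the field in the role of coordinates.

\begin{lemma}\label{lem:IMSfield}
Let $\xi_1,\dots,\xi_M$ be regular, with $\abs{\delta_{x,j}\xi_\nu}\le\lambda$ for all $x$, $j$ and $\nu$, and let $s>0$. For every normalized admissible $\Psi$ with $K(\Psi)<\infty$ there is a normalized admissible $\Psi'$ such that
\[
  K(\Psi')\le K(\Psi)+CM\lambda^2s^{-2},\qquad \norm{(\xi_\nu-\langle\xi_\nu\rangle_{\Psi'})\Psi'}\le s\quad(1\le\nu\le M),
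\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix a real $\theta\in C_c^\infty((-1,1))$ with $\int\theta^2=1$. For $z\in\R^M$ the function $\Theta_z:=\prod_\nu\theta(\xi_\nu/s-z_\nu)$ is regular. Since $\int\theta\theta'=0$, we have, pointwise on $\cY$,
\[
  \int\Theta_z^2\,dz=1,\qquad \int\Theta_z\,\delta_{x,j}\Theta_z\,dz=0,\qquad
  \int(\delta_{x,j}\Theta_z)^2dz=\frac{\norm{\theta'}_2^2}{s^2}\sum_\nu(\delta_{x,j}\xi_\nu)^2 .
\]
Together with \eqref{eq:leibniz}, these identities give $\int\norm{\Theta_z\Psi}^2dz=1$ and
\[
  \int K(\Theta_z\Psi)\,dz\le K':=K(\Psi)+\tfrac32\norm{\theta'}_2^2M\lambda^2s^{-2}.
\]
So there is a $z$ with $\Theta_z\Psi\ne0$ and $K(\Theta_z\Psi)\le K'\norm{\Theta_z\Psi}^2$. Let $\Psi'$ be this vector, normalized. Since $\abs{\xi_\nu-sz_\nu}\le s$ wherever $\Theta_z\ne0$, we have $\norm{(\xi_\nu-sz_\nu)\Psi'}\le s$. Replacing $sz_\nu$ by the mean of $\xi_\nu$ does not increase this norm.
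\end{proof}

\subsection{The field at the position of the electron}
We now consider a sequence of parameter values $(\alpha_n,\Lambda_n)$ along which $N=N_n\to\infty$, with $L$, $m$ and $\eta$ fixed. The dependence of $D$, $K$ and $U\in\cU$ on $n$ is not displayed.

\begin{proposition}[Decoupling]\label{prop:decoupling}
Suppose that $K_0<\bar K$ along the sequence, for some number $\bar K$. After passing to a subsequence, there are normalized admissible states $\Psi_n$ with $K(\Psi_n)\le\bar K+o(1)$, a function $0\le\phi\in H_0^1(Q)$ with $\norm\phi_2=1$, and functions $\bar U\in L^\infty(Q)$, one for each $U\in\cU$, such that:
\begin{enumerate}[label=(\roman*)]
\item the functions $\phi_n(x):=\norm{\Psi_n(x)}_\cF$ converge to $\phi$ in $L^2(Q)$;
\item the functions $y\mapsto\langle U(y)\rangle_{\Psi_n}$ converge to $\bar U$ weak-$*$ in $L^\infty(Q)$;
\item for every real $f\in C(\bar Q)$,
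\[
  \int_Qf(x)\,\ip{\Psi_n(x)}{U(x)\Psi_n(x)}_\cF\,dx\ \longrightarrow\ \int_Qf\,\phi^2\,\bar U .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1 (choice of the states).} Choose real $f_1,f_2,\ldots\in C(\bar Q)$ with $\abs{f_\nu}\le1$ and dense linear span. Start from a normalized admissible state with $K<\bar K$, and apply Lemma~\ref{lem:IMSfield} with $s=1/N$ to the functions
\[
  \xi_{\nu,U}:=\int_Qf_\nu(y)U(y)\,dy,\qquad 1\le\nu\le N,\quad U\in\cU .
\]
Here $M\le5N$, and $\lambda\le CN^{-3}$ by \eqref{eq:Ubounds}. We obtain states $\Psi_n$ with
\begin{equation}\label{eq:frozen}
  K(\Psi_n)\le\bar K+CN^{-3},\qquad \norm{(\xi_{\nu,U}-\langle\xi_{\nu,U}\rangle_{\Psi_n})\Psi_n}\le1/N\quad(\nu\le N).
\end{equation}
The function $\phi_n$ is Lipschitz with compact support in $Q$, and \eqref{eq:derivative} with $\Theta=1$ gives $\abs{\nabla\phi_n(x)}\le\norm{D\Psi_n(x)}$ almost everywhere. So $\phi_n$ is bounded in $H_0^1(Q)$. The functions in (ii) are uniformly bounded by \eqref{eq:Ubounds}. The theorems of Rellich and Banach--Alaoglu give a subsequence satisfying (i) and (ii).

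\emph{Step 2 (weak factorization).} Fix $U\in\cU$, extend $\Psi_n$ by zero, and put
\[
  G_n(x,y):=\ip{\Psi_n(x)}{U(y)\Psi_n(x)}_\cF\qquad(x\in\R^3,\ y\in Q).
\]
For real $f\in C(\bar Q)$ and fixed $\nu$, \eqref{eq:frozen}, (i) and (ii) give
\begin{align*}
  \iint f(x)f_\nu(y)G_n(x,y)\,dx\,dy&=\ip{f\Psi_n}{\xi_{\nu,U}\Psi_n}\\
  &=\langle\xi_{\nu,U}\rangle_{\Psi_n}\int f\phi_n^2+O(1/N)\ \longrightarrow\ \int f_\nu\bar U\int f\phi^2 .
\end{align*}
The products $f(x)f_\nu(y)$ span a dense subspace of $C(\bar Q\times\bar Q)$. Moreover $G_n$ is bounded in $L^1(Q\times Q)$, because $\abs{G_n(x,y)}\le C\phi_n(x)^2$. Hence $G_n(x,y)\to\phi(x)^2\bar U(y)$ when tested against any function in $C(\bar Q\times\bar Q)$.

\emph{Step 3 (restriction to the diagonal).} By \eqref{eq:derivative} with $\Theta=U(y)$ and by \eqref{eq:Ubounds},
\[
  \abs{\nabla_xG_n(x,y)}\le B_n(x):=C\phi_n(x)\bigl(\norm{D\Psi_n(x)}+\phi_n(x)\bigr).
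\]
The right side does not depend on $y$, and $C':=\sup_n\norm{B_n}_1$ is finite by the Cauchy--Schwarz inequality and \eqref{eq:frozen}. For $h\in\R^3$ it follows that
\[
  \int_Q\abs{G_n(y+h,y)-G_n(y,y)}\,dy\le\abs h\int_0^1\!\!\int_QB_n(y+sh)\,dy\,ds\le C'\abs h .
\]
Average over $h$ with a continuous, even probability density $\chi_r$ supported in $\{\abs h\le r\}$:
\[
  \Bigl|\int_Qf(y)G_n(y,y)\,dy-\iint f(y)\chi_r(x-y)G_n(x,y)\,dx\,dy\Bigr|\le C'r\norm f_\infty .
\]
By Step~2, the double integral tends to $\int_Qf\,(\chi_r*\phi^2)\,\bar U$ as $n\to\infty$. Now let $r\downarrow0$. Since $\chi_r*\phi^2\to\phi^2$ in $L^1$ and $f\bar U$ is bounded, we obtain (iii).
\end{proof}

\section{Proof of the lower bound}\label{sec:proof}

\subsection{The energy in a cube}
\begin{proposition}\label{prop:cube}
Fix $L$ and $m$. Along every sequence of parameter values with $N\to\infty$, we have $\liminf K_0\ge\sigma F[1]$.
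\end{proposition}

\begin{proof}
Suppose that $K_0<\bar K<\infty$ along a subsequence. We must show that $\bar K\ge\sigma F[1]$. Fix $\eta>0$, and take $\Psi_n$, $\phi$, $\bar w$, $\bar u$ and $\bar\gamma$ from Proposition~\ref{prop:decoupling}. Take expectations in Lemma~\ref{lem:test}(b), and use Proposition~\ref{prop:decoupling}(ii) and $\langle\norm\cE_\cY^2\rangle_{\Psi_n}\le2\bar K+o(1)$. This gives $\bar w=0$, $\bar u\ge0$, and
\begin{equation}\label{eq:limits}
  \int_Q\bar u\le\liminf_n\bigl\langle\norm\cE_\cY^2\bigr\rangle_{\Psi_n},\qquad
  \int_Q(2\sigma-\bar\gamma)^2\le4\int_Q(2\sigma-\bar\gamma)\le8\bar K\eta^2 .
\end{equation}

Next fix $b$ and $t$, add $\langle\norm\cE_\cY^2\rangle_{\Psi_n}$ to both sides of \eqref{eq:commutator}, and let $n\to\infty$. By Proposition~\ref{prop:decoupling}(i),(iii), by \eqref{eq:limits} and by an integration by parts,
\begin{equation}\label{eq:key}
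\begin{split}
  2\bar K&\ge\int_Q\phi^2\bigl(\Div b-\abs b^2+t\bar\gamma-t^2\bar u\bigr)+\int_Q\bar u\\
  &=\norm{\nabla\phi}_2^2-\norm{\nabla\phi+b\phi}_2^2+\int_Q(t\phi)\,\phi\,\bar\gamma+\int_Q\bigl(1-(t\phi)^2\bigr)\,\bar u .
\end{split}
\end{equation}

The functions $\phi$, $\bar u$ and $\bar\gamma$ do not depend on $b$ and $t$, so we may now optimize. If $v\in L^2(Q)$ is orthogonal to $f\phi$ for all $f\in C_c^\infty(Q)$, then $v\phi=0$. The $L^2$ closure of these products $f\phi$ therefore consists of all functions that vanish almost everywhere on $\{\phi=0\}$. It contains $\mathbf 1_{\{\phi>0\}}$, and it contains the components of $\nabla\phi$, since the gradient of an $H^1$ function vanishes almost everywhere on its zero set \cite[Theorem~6.19]{LLAna}. Thus we can let $b\phi\to-\nabla\phi$ and $t\phi\to\mathbf 1_{\{\phi>0\}}$ in $L^2(Q)$. As $\bar\gamma$ and $\bar u$ are bounded and $\bar u\ge0$, \eqref{eq:key} yields
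\[
  2\bar K\ge\norm{\nabla\phi}_2^2+\int_Q\phi\,\bar\gamma
  \ge\norm{\nabla\phi}_2^2+2\sigma\norm\phi_1-\eta\sqrt{8\bar K}
  \ge2\sigma F[1]-\eta\sqrt{8\bar K}.
\]
The second step uses the Cauchy--Schwarz inequality and \eqref{eq:limits}. The third uses $\sigma\le1$ and \eqref{eq:F1} for the extension of $\phi$ by zero. Since $\bar K$ does not depend on $\eta$, we can let $\eta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}
It remains to confine the electron to $Q$. Fix a real $J^{(1)}\in C_c^\infty((-\frac12,\frac12)^3)$ with $\norm{J^{(1)}}_2=1$, and put $C_0:=\frac12\norm{\nabla J^{(1)}}_2^2$ and $J_y(x):=L^{-3/2}J^{(1)}((x-y)/L)$. Let $\Psi\in\mathcal D_0$ be normalized. From $D(J_y\Psi)=J_yD\Psi+(\nabla J_y)\Psi$, $\int J_y^2\,dy=1$ and $\int J_y\nabla J_y\,dy=0$ we get
\[
  \mathfrak q(\Psi)=\int_{\R^3}\mathfrak q(J_y\Psi)\,dy-C_0L^{-2}.
\]
The joint translation $\exp(\ii y\cdot(p+d\Gamma(k)))$ of electron and field preserves $\mathfrak q$ and $\mathcal D_0$, and it moves the support of $J_y\Psi$ into $Q$. Lemma~\ref{lem:electric}, applied to the translated state at each $x$, shows that $\mathfrak q(J_y\Psi)\ge(K_0-\tau L^3)\norm{J_y\Psi}^2$. Consequently
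\begin{equation}\label{eq:box}
  R^2E_0\ge K_0-C_0L^{-2}-\tau L^3 .
\end{equation}

Given $\eps$, choose $m$ with $\sigma\ge1-\eps/4$ and $L$ with $C_0L^{-2}\le\eps F[1]/4$. Since the sequence in Proposition~\ref{prop:cube} is arbitrary, there is $\ell_0$ such that $K_0\ge(1-\eps/2)F[1]$ for all $(\alpha,\Lambda)$ with $\ell\ge\ell_0$. By \eqref{eq:params} there is $\Xi_0$ such that $\tau L^3\le\eps F[1]/4$ for $\Xi\ge\Xi_0$. Under these two conditions \eqref{eq:box} gives $R^2E_0\ge(1-\eps)F[1]$, which is the claim by \eqref{eq:params}. \qed

\section{Remarks}\label{sec:remarks}

\subsection{The hypotheses}
Proposition~\ref{prop:cube} requires only $\ell\to\infty$. The parameter $\Xi$ enters once, through the zero-point energy $\tau L^3$ in \eqref{eq:box}. Some lower bound on $\Xi$ is necessary, as noted in \cite{Fut26}. Indeed, a widely spread electron in the photon vacuum gives $E_0\le e^2\Lambda^2/(8\pi^2)$, that is $R^2E_0\le9/(16\tau)$, and this tends to zero with $\Xi$.

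\subsection{Comparison with the original proof}
The lower bound in \cite{Fut26} passes to finitely many modes on a torus, divides space into blocks, and applies a Hardy inequality to the field coordinates of each block. It then has to show that a classical vector potential raises the energy of the electron in a block. This is false when the vorticity concentrates, so a non-concentration estimate for band-limited fields is needed, together with a treatment of vortices. The loss in that estimate is the source of the condition on $\log(2+e^2)$.

None of these steps occurs here. Large values of $\cE$ are already controlled by the energy \eqref{eq:K}, so they can simply be cut off in the test field. The vector potential is used only through its commutator with $\cE$, and the kernel $g\kappa$ of that commutator depends on the parameters only through $N$. This is why no further restriction on the charge appears.

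\appendix
\section{The value of the constant}\label{app:constant}

Carlen and Loss \cite{CL93} proved that the best constant in Nash's inequality $\norm\phi_2^{10/3}\le C_{\mathrm{Nash}}\norm{\nabla\phi}_2^2\norm\phi_1^{4/3}$ on $\R^3$ is
\[
  C_{\mathrm{Nash}}=\frac23\Bigl(\frac52\Bigr)^{5/3}\Bigl(\frac{4\pi}3\Bigr)^{-2/3}x_1^{-2},
\]
where $x_1=4.4934\ldots$ is the smallest positive solution of $\tan x=x$. This determines $F[1]$, as observed in \cite{BH22} (see also \cite[Appendix~B]{Fut26}). For normalized $\phi$, minimizing over the dilations $s^{3/2}\phi(s\,\cdot)$ gives
\[
  \min_{s>0}\Bigl(\frac{s^2}2\norm{\nabla\phi}_2^2+s^{-3/2}\norm\phi_1\Bigr)=\frac74\Bigl(\frac23\norm{\nabla\phi}_2^2\norm\phi_1^{4/3}\Bigr)^{3/7}.
\]
Hence $F[1]=\frac74\bigl(2/(3C_{\mathrm{Nash}})\bigr)^{3/7}=4.9646\ldots$ and $c_\alpha=(9\pi^3)^{-2/7}F[1]=0.99338\ldots$

\end{document}
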